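\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Real}{\mathbf{R}}
\newcommand{\Leg}{\mathcal{F}\!L}
\newcommand{\Gam}{\varGamma}
\newcommand{\Del}{\varDelta}
\newcommand{\Ups}{\varUpsilon}
\newcommand{\HD}{H_{\mathrm{D}}}
\newcommand{\XL}{X^{\mathrm{L}}_o}
\newcommand{\derpar}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\Ker}{Ker}

\title{\sffamily Singular lagrangians: a short proof of the\\
projectability theorem along the Legendre map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gr\`acia and Pons attached to each function $g$ on phase space a vector
field $\Del_g$ on velocity space, and proved that it projects to the
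hamiltonian vector field of $g$ exactly when $g$ is first-class.
A simpler proof is given.
Velocity space is locally the product of the primary constraint
submanifold and the space of multipliers, and one use of the Jacobi
identity shows that, for first-class $g$, $\Del_g$ is the hamiltonian
vector field acting on the first factor.
The commutation relations and the kernel of the presymplectic form can
then be read off, and the lagrangian dynamical vector field is also
recovered.

\medskip\noindent
{\itshape MSC\,2020: 70H45, 70G45}
\end{abstract}

\section{Introduction}

A regular lagrangian $L$ allows one to carry any hamiltonian vector field
$Z_g$ from $\Tan^*Q$ to $\Tan Q$, because its Legendre map
$\Leg\colon\Tan Q\to\Tan^*Q$ has a local inverse.
For a singular lagrangian two questions arise: which $Z_g$ come from
velocity space, and from which vector fields.

Pons, Salisbury and Shepley \cite{PSS} found such a vector field when $g$
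is a first-class primary constraint, by solving the linear equations for
the kernel of the presymplectic form.
The generators of canonical Noether symmetries were treated in
\cite{GP-commute}.
The general answer is theorem~1 of Gr\`acia and Pons \cite{GP}:
$Z_g$ is a projection iff $g$ is first-class, and it is then the
projection of an explicit vector field $\Del_g=Y_g-R_g$.

The criterion is elementary; the work lies in the assertion about
$\Del_g$.
In \cite{GP} the action of $Y_g$ on projectable functions is found by a
coordinate expansion in the second derivatives of $L$ and~$g$.
That of $R_g$ is found from the symmetry of the fibre hessian and a formula
quoted from \cite{BGPR}, and the two results are subtracted.
The action of $\Del_g$ on the non-projectable velocities, on which the
commutation relations depend, takes another coordinate identity and two
more rounds of cancellations.

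Our aim is to replace all these computations with one formula,
$$
\Del_g=\Tan(\rho)\circ(Z_g,0)\circ\sigma .
$$
Here $\sigma$ is the Legendre map completed with the multipliers, and its
left inverse $\rho$ is the fibre derivative of Dirac's total hamiltonian.
The formula is an instance of the Jacobi identity, and it reduces the
singular case to the argument used in the regular one.

The maps $\sigma$ and $\rho$ are not new.
The multipliers go back to Dirac \cite{Dirac}, and their expression as
functions on velocity space is studied in \cite{BGPR} \cite{Gra}.
That they make the Legendre transformation invertible is explained in
\cite[section~1.1]{HT}; see \cite{TU} for the related language of
generating families.
The closest work to ours is that of Garc\'{\i}a and Pons
\cite[section~2.1]{GaP}, who apply this very change of variables to
Noether symmetries.
What we add is the identification of $\Del_g$ in these variables, which we
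have not found in the literature, and the proofs that result.
The change of variables is itself proved below, so that only elementary
facts about manifolds and Poisson brackets are assumed.

Section~2 sets up the notation and the change of variables, and section~3
proves the formula above.
Section~4 deduces the projectability theorem, the commutators and the
kernel of the presymplectic form.
Section~5, which is not needed for these results, deals with arbitrary
functions $g$ and with the dynamics.
In this way theorems 1, 2 and~3 of \cite{GP} are all obtained; the symmetry
criteria of that paper, which do not involve $\Del_g$, are not discussed.
An example and some conclusions close the paper.

\section{Some facts about lagrangian and hamiltonian formalisms}

\subsubsection*{The Legendre map and the evolution operator}

Let $Q$ be a manifold of dimension~$n$ and $L\colon\Tan Q\to\Real$ a
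lagrangian. Everything is smooth, and repeated indices are summed.
The Legendre map is $\Leg(q,\dot q)=(q,\hat p)$, with
$\hat p_i=\partial L/\partial\dot q^i$.
As in \cite{GP}, $L$ is supposed {\it almost regular} \cite{GN}:
$\Leg$ is a submersion, with connected fibres, onto a closed submanifold
$P_o\subset\Tan^*Q$. Let $m$ be the codimension of~$P_o$.

On $\Tan^*Q$ our conventions are
$$
\omega_Q=\dif q^i\wedge\dif p_i,\qquad
i_{Z_g}\omega_Q=\dif g,\qquad
Z_g\cdot h=\{h,g\}.
$$
A function $g$ is {\it first-class} if $Z_g$ is tangent to~$P_o$.
A vector field $X$ on $\Tan Q$ {\it projects} to $Z_g$ if
$\Tan(\Leg)\circ X=Z_g\circ\Leg$.

The energy $E_L=\hat p_i\dot q^i-L$ has differential
\begin{equation}
\dif E_L=\dot q^i\,\dif\hat p_i-\derpar{L}{q^i}\,\dif q^i .
\label{dE}
\end{equation}
So it is constant on the fibres of $\Leg$ and descends to~$P_o$.
Extending it from there we get a {\it hamiltonian}, that is, a function $H$
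with $\Leg^*H=E_L$.
The {\it evolution operator} \cite{BGPR} \cite{GP-K} is the vector field
along $\Leg$ given by
\begin{equation}
K\cdot h=\dot q^i\,\Leg^*\!\left(\derpar{h}{q^i}\right)
+\derpar{L}{q^i}\,\Leg^*\!\left(\derpar{h}{p_i}\right).
\end{equation}

\subsubsection*{The multipliers as coordinates}

Fix any hamiltonian $H$ and any set of {\it primary constraints}
$\phi_1,\dots,\phi_m$: these are functions on an open set
$U\subset\Tan^*Q$, with independent differentials, whose common zero set
is $P_o\cap U$.
The objects in velocity space that depend on this choice are defined on
$\widehat U=\Leg^{-1}(U)$.
On $U\times\Real^m$, with coordinates $(q,p,\lambda)$, consider the total
hamiltonian and its fibre derivative,
\begin{equation}
\HD=H+\lambda^\mu\phi_\mu,\qquad
\rho\colon U\times\Real^m\to\Tan Q,\quad
\rho(q,p,\lambda)=\bigl(q^i,\{q^i,\HD\}\bigr).
\label{rho}
\end{equation}
Inside Poisson brackets the $\lambda^\mu$ are just parameters.
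We put $Z_\mu=Z_{\phi_\mu}$ and
$$
N=(P_o\cap U)\times\Real^m .
$$
The next statement gathers the known facts mentioned in the introduction.

\begin{prop}
\label{prop-sigma}
There are functions $v^\mu$ on $\widehat U$ such that the map
$\sigma=(\Leg,v)\colon\widehat U\to U\times\Real^m$ satisfies
\begin{equation}
K\cdot h=\sigma^*\{h,\HD\}
\label{K}
\end{equation}
for every function~$h$ on phase space.
This map is a diffeomorphism onto an open subset of~$N$, and its inverse is
the restriction of~$\rho$.
\end{prop}

\begin{proof}
Let $x=(q,\dot q)\in\widehat U$. By (\ref{dE}), the covectors
$i_{K(x)}\omega_Q=\dot q^i\dif p_i-(\partial L/\partial q^i)\dif q^i$ and
$\dif H$ at $\Leg(x)$ have the same pull-back by $\Tan_x(\Leg)$.
Their difference therefore vanishes on the tangent space of $P_o$, so it
equals $v^\mu(x)\,\dif\phi_\mu$; the coefficients are unique and smooth
because the $\dif\phi_\mu$ are independent.
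Thus $K=Z_H\circ\Leg+v^\mu\,Z_\mu\circ\Leg$, which is (\ref{K}).

For $h=q^i$ we get $\dot q^i=\sigma^*\{q^i,\HD\}$, that is,
$\rho\circ\sigma=\mathrm{Id}$.
Hence $\sigma$ is an injective immersion of $\widehat U$ into~$N$.
Both have dimension $2n$, and the inverse function theorem ends the proof.
\end{proof}

\section{The vector fields in the new variables}

\subsubsection*{The vector fields $\Gam_\mu$}

A function $h$ on phase space defines the vertical vector field
$\Gam_h=\Leg^*\{q^i,h\}\,\partial/\partial\dot q^i$.
Writing $\Gam_\mu=\Gam_{\phi_\mu}$, we see from (\ref{rho}) that
\begin{equation}
\Gam_\mu=\Tan(\rho)\circ\derpar{}{\lambda^\mu}\circ\sigma .
\label{Gam}
\end{equation}
So $\sigma$ turns $\Gam_\mu$ into $\partial/\partial\lambda^\mu$, and it
turns $\Leg$ into the projection $N\to P_o$.
Consequently the $\Gam_\mu$ are a frame for $\Ker\Tan(\Leg)$, and
$\Gam_\mu\cdot v^\nu=\delta_\mu^\nu$.

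Their independence also shows that the $v^\mu$ are the only solution of
$\dot q^i=\Leg^*\{q^i,H\}+v^\mu\Leg^*\{q^i,\phi_\mu\}$.
They are therefore the functions so denoted in \cite{GP}.

\subsubsection*{The vector field $\Del_g$}

For a function $g$ on phase space, the vector fields of \cite{GP} are
\begin{equation}
\begin{gathered}
Y_g=\Leg^*\{q^i,g\}\,\derpar{}{q^i}
+\bigl(K\cdot\{q^i,g\}\bigr)\,\derpar{}{\dot q^i},
\qquad
R_g=\Gam_{\{g,H\}}+v^\mu\,\Gam_{\{g,\phi_\mu\}},
\\
\Del_g=Y_g-R_g .
\end{gathered}
\label{def}
\end{equation}
We need nothing about them beyond these definitions.
Let $(Z_g,0)$ denote the vector field $\{-,g\}$ on $U\times\Real^m$.

\begin{prop}
For every function $g$,
\begin{equation}
\Del_g=\Tan(\rho)\circ(Z_g,0)\circ\sigma .
\label{key}
\end{equation}
\end{prop}

\begin{proof}
We have to check that $\Del_g\cdot f=\sigma^*\{\rho^*f,g\}$ for $f=q^i$ and
$f=\dot q^i$.
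The first case is part of the definition.
In the second, (\ref{K}) and the Jacobi identity give
$$
\Del_g\cdot\dot q^i
=\sigma^*\Bigl(\{\{q^i,g\},\HD\}-\{q^i,\{g,\HD\}\}\Bigr)
=\sigma^*\{\{q^i,\HD\},g\},
$$
and $\{q^i,\HD\}=\rho^*\dot q^i$.
\end{proof}

\section{Applications to the kinematics}

\subsubsection*{The projectability theorem}

We can now prove theorem~1 of \cite{GP}, together with proposition~3 of
that paper.

\begin{teor}[Gr\`acia--Pons]
\label{main}
Let $L$ be almost regular and let $g$ be a function on $\Tan^*Q$.
Some vector field on $\Tan Q$ projects to $Z_g$ iff $g$ is first-class.
In that case, for every choice of $H$ and~$\phi_\mu$,
\begin{equation}
\Tan(\Leg)\circ\Del_g=Z_g\circ\Leg,
\qquad
\Del_g\cdot v^\mu=0 ,
\label{proj}
\end{equation}
and the vector fields on $\widehat U$ that project to $Z_g$ are the sums of
$\Del_g$ and a section of $\Ker\Tan(\Leg)$.
\end{teor}

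\begin{proof}
If $Z_g$ is a projection, it is tangent to $\Leg(\Tan Q)=P_o$, so $g$ is
first-class.

Conversely, if $g$ is first-class then $(Z_g,0)$ is tangent to~$N$.
On the open subset $\sigma(\widehat U)$ of $N$ the map $\rho$ is the inverse
of $\sigma$, so (\ref{key}) becomes
\begin{equation}
\Tan(\sigma)\circ\Del_g=(Z_g,0)\circ\sigma .
\label{related}
\end{equation}
The two components of this equality are (\ref{proj}).

Finally, $\Tan(\Leg)\circ X=Z_g\circ\Leg$ is a pointwise affine equation
for~$X$. Its solutions thus differ by arbitrary sections of
$\Ker\Tan(\Leg)$. For the same reason, if the constraints are only local, a
partition of unity on $\Tan Q$ combines the local $\Del_g$ into a global
solution.
\end{proof}

\begin{cor}
If $g$ and $g'$ are first-class, then
$$
[\Gam_\mu,\Gam_\nu]=0,\qquad
[\Del_g,\Gam_\mu]=0,\qquad
[\Del_g,\Del_{g'}]=-\Del_{\{g,g'\}} .
$$
\end{cor}

\begin{proof}
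The vector field $[Z_g,Z_{g'}]=-Z_{\{g,g'\}}$ is tangent to $P_o$, so
$\{g,g'\}$ is first-class.
By (\ref{Gam}) and (\ref{related}), the stated relations are those of
$\partial/\partial\lambda^\mu$, $(Z_g,0)$ and $(Z_{g'},0)$ on the
product~$N$.
\end{proof}

\subsubsection*{The kernel of the presymplectic form}

Let $\omega_L=\Leg^*\omega_Q$.
Suppose, as in \cite{GP}, that the matrix $\{\phi_\mu,\phi_\nu\}$ has
constant rank on~$P_o$.
After a local linear recombination, the constraints then split into
first-class ones, $\phi_{\mu_o}$, and second-class ones, whose matrix of
brackets is invertible. We write $\Del_\mu=\Del_{\phi_\mu}$.

\begin{teor}[{\cite[theorem~2]{GP}}]
The vector fields $\Gam_\mu$ and $\Del_{\mu_o}$ form a frame for
$\Ker\omega_L$.
\end{teor}

\begin{proof}
The map $\sigma$ turns $\omega_L$ into the pull-back to $N$ of the form
$\omega_o$ induced on~$P_o$, and the kernel of this pull-back is
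$\Ker\omega_o\oplus\Real^m$.
The symplectic orthogonal of $\Tan P_o$ has the frame $Z_\mu$, so
$\Ker\omega_o$ consists of the vectors $a^\mu Z_\mu$ tangent to~$P_o$.
Tangency means $\{\phi_\nu,\phi_\mu\}a^\mu=0$ for all~$\nu$, that is, the
second-class coefficients vanish.
Hence $(Z_{\mu_o},0)$ and $\partial/\partial\lambda^\mu$ are a frame for
the kernel on~$N$, and they correspond to $\Del_{\mu_o}$ and~$\Gam_\mu$.
\end{proof}

Notice that the dimension of $\Ker\omega_L$, which is quoted from the
literature in \cite{GP}, is here a consequence.

\section{Applications to dynamics}

\subsubsection*{Functions that are not first-class}

Neither $H$ nor the $\phi_\mu$ need be first-class, so for the dynamics we
must know by how much (\ref{proj}) fails in general.
The answer, given in \cite[proposition~2]{GP}, follows from (\ref{key}) by
linear algebra. Put
$$
\gamma^i_\mu=\Leg^*\derpar{\phi_\mu}{p_i},\qquad
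M^{ij}=\sigma^*\frac{\partial^2\HD}{\partial p_i\,\partial p_j},\qquad
v^\mu_i=\derpar{v^\mu}{\dot q^i},\qquad
\Ups^{v^\mu}=v^\mu_i\,\Bigl(\derpar{}{p_i}\circ\Leg\Bigr).
$$

\begin{prop}
\label{prop-general}
For every function $g$, with $c_\mu=\Leg^*\{g,\phi_\mu\}$,
\begin{equation}
\Tan(\Leg)\circ\Del_g=Z_g\circ\Leg+c_\mu\Ups^{v^\mu},
\qquad
\Del_g\cdot v^\nu=-c_\mu\,M^{ij}v^\nu_i v^\mu_j .
\label{general}
\end{equation}
\end{prop}

\begin{proof}
By (\ref{key}) and $\rho\circ\sigma=\mathrm{Id}$, the difference
$D=\Tan(\sigma)\circ\Del_g-(Z_g,0)\circ\sigma$ lies in $\Ker\Tan(\rho)$.
Also $D\cdot\phi_\mu=c_\mu$, since $\sigma^*\phi_\mu=0$.
So $D$ has components $(0,a_i,b^\mu)$ with
\begin{equation}
M^{ij}a_j+\gamma^i_\mu b^\mu=0,\qquad \gamma^i_\mu a_i=c_\mu .
\label{lin1}
\end{equation}
Let $W_{jk}=\partial\hat p_j/\partial\dot q^k$.
Differentiating $\rho\circ\sigma=\mathrm{Id}$ and $\sigma^*\phi_\mu=0$ with
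respect to $\dot q^k$ gives, as in \cite{BGPR},
\begin{equation}
M^{ij}W_{jk}+\gamma^i_\mu v^\mu_k=\delta^i_k,\qquad
\gamma^j_\mu W_{jk}=0 .
\label{lin2}
\end{equation}
Contract the first equation of (\ref{lin2}) with~$a_i$. As $M$ is
symmetric,
$$
a_k=-b^\mu\gamma^j_\mu W_{jk}+c_\mu v^\mu_k=c_\mu v^\mu_k ,
$$
which is the first assertion.
For the second, contract the first equation of (\ref{lin1}) with $v^\nu_i$
and use $\gamma^i_\mu v^\nu_i=\Gam_\mu\cdot v^\nu=\delta^\nu_\mu$ and
$b^\nu=\Del_g\cdot v^\nu$.
\end{proof}

\subsubsection*{Lagrangian dynamics}

The primary lagrangian constraints are $\chi_\mu=K\cdot\phi_\mu$; let $V_1$
be their zero set.
A {\it primary dynamical field} is a vector field $X$ such that
$\Tan(\Leg)\circ X=K$ on~$V_1$.
In components this reads $X\cdot q^i=\dot q^i$ and
$X\cdot\hat p_i=\partial L/\partial q^i$, the Euler--Lagrange equations.

\begin{teor}[{\cite[theorem~3]{GP}}]
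The vector field $\XL=\Del_H+v^\mu\Del_\mu$ is of second order and
satisfies
\begin{equation}
\Tan(\Leg)\circ\XL=K-\chi_\mu\Ups^{v^\mu}.
\label{dyn}
\end{equation}
In particular it is a primary dynamical field.
\end{teor}

\begin{proof}
Add the first equation of (\ref{general}) for $g=H$ to $v^\nu$ times the
same equation for $g=\phi_\nu$.
By (\ref{K}), the hamiltonian vector fields add up to~$K$, and the
coefficients $c_\mu$ add up to $\sigma^*\{\HD,\phi_\mu\}=-\chi_\mu$.
This proves (\ref{dyn}), and applying it to $q^i$ gives
$\XL\cdot q^i=\dot q^i$ on the whole of~$\widehat U$.
\end{proof}

\section{An example}

The role of $R_g$ can be seen with $L=\frac12(\dot x-y)^2$ on $Q=\Real^2$.
The momenta are $\hat p_x=\dot x-y$ and $\hat p_y=0$, and we take
$$
\phi=p_y,\qquad H=\tfrac12p_x^2+y\,p_x .
$$
Then $N$ has coordinates $(x,y,p_x,\lambda)$, and $\rho$ is given by
$\dot x=p_x+y$, $\dot y=\lambda$. Thus $v=\dot y$.

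The constraint is first-class, with $Z_\phi=\partial/\partial y$.
Varying $y$ at fixed $p_x$ also varies $\dot x$, so (\ref{key}) gives
$$
\Del_\phi=\derpar{}{y}+\derpar{}{\dot x}.
$$
This agrees with (\ref{def}), where $Y_\phi=\partial/\partial y$ and
$R_\phi=\Gam_{-p_x}=-\partial/\partial\dot x$.
By itself $Y_\phi$ does not project to $Z_\phi$, since
$Y_\phi\cdot\hat p_x=-1$.
The fields $\Del_\phi$ and $\Gam_\phi=\partial/\partial\dot y$ span the
kernel of $\omega_L=\dif x\wedge\dif(\dot x-y)$.

The function $g=y$ is not first-class.
Here $Z_y=-\partial/\partial p_y$ and $\Del_y=0$, in accordance with
proposition~\ref{prop-general}, because $c=1$ and
$\Ups^v=\partial/\partial p_y$.

\section{Conclusions}

For first-class $g$, the vector field $\Del_g$ of Gr\`acia and Pons is the
hamiltonian vector field of $g$ taken at fixed multipliers.
The velocity components of $Y_g$ and $R_g$ are two terms of a Jacobi
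identity, and the third term is the variation of
$\dot q=\{q,\HD\}$ under~$Z_g$.

The whole proof of theorem~\ref{main} thus consists of the differential of
the energy, the inverse function theorem and the Jacobi identity.
The hessian of $L$ does not appear in it, and the separate obstructions to
the projectability of $Y_g$ and $R_g$ are never computed.
The same equality (\ref{related}) that gives projectability also gives
$\Del_g\cdot v^\mu=0$, the commutators and the kernel of~$\omega_L$.

\end{document}
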